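\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{a4wide}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbf D}
\newcommand{\T}{\mathcal T}
\newcommand{\X}{\mathcal X}
\newcommand{\FLO}{{\rm FLO}}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Out}{Out}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[One source and one observer]{Determining a Lorentzian manifold from one non-linear wave observed at a single point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35R30, 35L71, 53C50}
\keywords{inverse problems, single measurement, non-linear wave interaction, Lorentzian geometry}

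\begin{document}

\begin{abstract}
We study the equation $\Box_gu+u^3=f$ on a globally hyperbolic manifold of dimension $1+n\ge3$. We show that one source near a timelike curve, chosen independently of $g$, suffices for the inverse problem. The values of the resulting wave on an arbitrarily short final arc of the curve determine the metric in the diamond spanned by the whole curve. For $n=3$ this holds up to a conformal gauge, which cannot be removed. A generic source of finite smoothness has this property, whereas no smooth source does.
\end{abstract}

\maketitle

\section{Introduction}

Kurylev, Lassas and Uhlmann \cite{KLU} discovered that the interaction of non-linear waves can be used to recover a time-dependent Lorentzian metric. Their method has been extended to other non-linearities, to lower order terms and to all dimensions; see for instance \cite{CLOP,CLZ,FLO,FO,LUW}. In these works every small source in an open tube is applied, and each resulting wave is observed in an open tube. Nursultanov, Oksanen and Tzou \cite{NOT}, following \cite{Tzou}, proved that for the cubic equation in dimension $1+3$ it is enough to observe on one timelike curve. They recover the conformal structure of a causal diamond. They still use all small sources, observe along the whole curve, and construct their sources from the metric in the tube.

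Here we reduce the data to a single experiment. There is one source and one observer, who may record for an arbitrarily short time. The metric need not be known anywhere. We recover it, including the conformal factor as far as the symmetry of the equation allows, in every dimension.

Let us state the problem precisely. Fix integers $n\ge2$ and $N>n/2$, a relatively compact open subset $\Omega$ of a smooth $(1+n)$-dimensional manifold, and a smooth curve $\mu:[s^-,s^+]\to\Omega$. Let $\X$ be the closure of $C_c^\infty(\Omega;\R)$ in the $C^N$ norm. A \emph{spacetime containing $\Omega$} is a smooth globally hyperbolic manifold $(M,g)$, of signature $(-,+,\dots,+)$, in which a neighbourhood of $\overline\Omega$ is embedded as an open set so that $\mu$ is timelike and future pointing. We write $M=\R\times M_0$, with spacelike Cauchy slices and $\overline\Omega\subset(0,T)\times M_0$, and consider
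\begin{equation}\label{eq}
\begin{cases}
\Box_gu+u^3=f&\text{on }(-\infty,T)\times M_0,\\
u=0&\text{on }(-\infty,0)\times M_0,
\end{cases}
\end{equation}
where $\Box_g=\operatorname{div}_g\nabla_g$. A source $f\in\X$ is \emph{admissible} if \eqref{eq} has a solution $u_f\in C((-\infty,T];H^N(M_0))$. The solution is then unique, and all small sources are admissible. The region to be recovered is
\[
\D=I^+(\mu(s^-))\cap I^-(\mu(s^+)).
\]

\begin{theorem}\label{main}
There is a dense $G_\delta$ set $\mathcal U\subset\X$, depending only on $\Omega$ and $N$, with the following property. Let $(M_j,g_j)$, $j=1,2$, be spacetimes containing $\Omega$, and let $f\in\mathcal U$ be admissible for both. Suppose that, for some $\delta>0$,
\begin{equation}\label{data}
u^{(1)}_f(\mu(s))=u^{(2)}_f(\mu(s)),\qquad s^+-\delta<s<s^+.
\end{equation}
Then there are a diffeomorphism $\Psi:\D_1\to\D_2$ and a smooth function $c>0$ on $\D_1$ such that
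\[
\Psi^*g_2=c^2g_1,\qquad u_f^{(1)}=c\,\Psi^*u_f^{(2)},
\]
and $\Psi={\rm id}$, $c=1$ near $\mu((s^-,s^+))$. If $n\ne3$, then $c=1$ on $\D_1$. If $n=3$, then $\Box_{g_1}c=0$.
\end{theorem}

Applied with $n=3$ to a slightly longer curve, this contains the main theorem of \cite{NOT}. Since $\bigcap_{k\ge1}k\,\mathcal U$ is non-empty, there is an $f$ with $f/k\in\mathcal U$ for all $k$. Thus only the amplitude of the source has to be adjusted, to prevent blow-up.

If all sources are allowed, the observation can be reduced to one event.

\begin{theorem}\label{event}
Let $(M_j,g_j)$, $j=1,2$, be spacetimes containing $\Omega$. Suppose that $u_f^{(1)}(\mu(s^+))=u_f^{(2)}(\mu(s^+))$ for all small $f\in\X$. Then $g_1$ and $g_2$ are related as in Theorem \ref{main}.
\end{theorem}

The factor $c$ reflects a symmetry. If $n=3$ and $c>0$ satisfies $\Box_gc=0$ on $M$ and $c=1$ on $\Omega$, then $u_f/c$ solves \eqref{eq} for the metric $c^2g$; see \eqref{conf}. The next result shows that this symmetry does occur, and that the source in Theorem \ref{main} must have finite smoothness.

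\begin{proposition}\label{sharp}
\begin{enumerate}
\item For $n=3$ there are $\Omega$, $\mu$ and two spacetimes containing $\Omega$ such that $u_f^{(1)}=u_f^{(2)}$ on $\Omega$ for all admissible $f$, while $\D_1$ is flat and $\D_2$ is not.
\item Let $(M,g)$ be any spacetime containing $\Omega$ with $\D\not\subset\overline\Omega$, and let $f\in\X$ be smooth and admissible. There is a globally hyperbolic metric $\tilde g$ on $M$, equal to $g$ near $\overline\Omega$ and having the same solution $u_f$, such that no conformal diffeomorphism between the two diamonds is the identity near $\mu((s^-,s^+))$.
\end{enumerate}
\end{proposition}

As in \cite{NOT}, the source occupies a thin tube. We show at the end of the paper that spherically symmetric sources about the curve are insufficient. We do not know whether the source can be confined to a neighbourhood of $\mu(s^-)$, and we make no claim about stability.

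Let us outline the proof. Along suitable sequences $h\to0$, a generic $f\in\X$ is the sum of a slowly varying function, any prescribed oscillation of wavelength $h$, and a negligible error. The wave $u_f$ therefore contains the outcome of every high frequency experiment. These experiments take place on an unknown background, which tends to $u_f$ itself. There is no parameter to differentiate in, so we separate the orders of interaction by their frequencies. We first use oscillations with non-characteristic frequencies. They do not propagate, but their products do, and they carry the values of $g$ and $u_f$ to the observer. Repeating this along a lightlike zigzag, we find $g$ and $u_f$ near the whole curve. The interaction of three propagating waves then gives the conformal class. Its subleading term, together with the roughness of $u_f$, gives the conformal factor.

Several ingredients come from earlier work. The use of an extra interaction to send information to the observer is the idea of \cite{Tzou,NOT}. Three-wave interactions and the three-to-one scattering relation are from \cite{CLOP,FLO}, and light observation sets are from \cite{KLU}. Section \ref{sec:geom} gives a short proof of the version of their geometric results that we need. For the full source-to-solution map on open sets, the equality $c=1$ for $n\ne3$ is proved in \cite{FLO}, where $n=3$ is also discussed. The recovery of a potential from a subleading term is due to \cite{FO}. Theorem \ref{event} is close in spirit to \cite{LLPT,ST}, where a coefficient in a known geometry is found from one functional of the solutions.

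For linear wave equations, sources that superpose infinitely many probes were used in \cite{HLO1,HLO2} for time-independent metrics and in \cite{FK} for time-dependent potentials. There the wave is observed on a hypersurface or an open set. Approximate reconstruction of a spacetime from one non-linear measurement was suggested in \cite{KLU2}. The recent preprint \cite{Random} studies single random measurements, including for semilinear elliptic equations.

\section{Notation}

We use the standard notation $\le$, $<$, $\ll$, $J^\pm$, $I^\pm$ for causality. Vectors and covectors are identified by the metric, $\pi$ is the projection to the base, $L^*M$ is the set of non-zero null covectors, and $\mathbf 0$ is the zero section. For $\xi\in L^*M$ let $\gamma_\xi$ be the geodesic with initial velocity $\xi$. Its parts to the future and to the past of $\pi\xi$, both including $\pi\xi$, are denoted by $\gamma^+_\xi$ and $\gamma_\xi^-$. The corresponding halves of the bicharacteristic through $\xi$ are $\FLO^\pm(\xi)$.

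For future pointing $\xi$, let $\rho(\xi)$ be the supremum of the $r$ for which $\gamma_\xi(r)$ is defined and not in $I^+(\pi\xi)$. The point $\gamma_\xi(\rho(\xi))$, if defined, is the cut point. We write
\[
x\prec z\quad\text{if }x=\pi\xi\text{ and }z=\gamma_\xi(r)\text{ for some such $\xi$ and }0<r<\rho(\xi).
\]
We recall some facts on globally hyperbolic manifolds; see \cite[Chapters 9, 10]{BEE}.

\begin{itemize}
\item[(G1)] If $x<z$ but not $x\ll z$, every causal curve from $x$ to $z$ is a null geodesic up to parametrization. The endpoints of each proper subsegment are related by $\prec$.
\item[(G2)] If $x\prec z$, the null segment is the only causal curve from $x$ to $z$, and it has no conjugate points.
\item[(G3)] The function $\rho$ is lower semicontinuous.
\end{itemize}

Let $x\prec z$. Using the branch of $\exp^{-1}$ given by the segment, the function
\[
\Gamma(z',x')=\tfrac12g(\exp_{x'}^{-1}z',\exp_{x'}^{-1}z')
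\]
is smooth near $(z,x)$, and there it vanishes exactly when $x'\prec z'$. Thus $C(z)=\{x:x\prec z\}$ is a smooth null hypersurface. If $\nu$ is a timelike curve through $z$, the relation $x'\prec\nu(\tau(x'))$ defines a smooth \emph{arrival time} $\tau$ near $x$. The covector $d\tau(x)$ is non-zero and tangent to the segment.

We shall use two more consequences. The first follows from (G2), the second from (G3) and strong causality.

\begin{itemize}
\item[(G4)] Let $y=\gamma_\xi(r)$ with $0\le r<\rho(\xi)$, and let $\gamma$ be a different null geodesic through $y$. Then $\gamma\cap\gamma_\xi^+\subset J^+(y)$. If $y\prec z\in\gamma$, no point of $\gamma_\xi$ after $y$ lies in $J^-(z)$.
\item[(G5)] Each point has a neighbourhood $W$ such that the endpoints of any null geodesic segment beginning and ending in $W$ are related by $\prec$. We call such $W$ \emph{small}. If $z\ll z'$ and $J^+(z)\cap J^-(z')\subset W$, there is $x\in W$ with $z\prec x\prec z'$.
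\end{itemize}
For the last claim, follow a null geodesic from $z$ to its last point in $J^-(z')$.

Throughout, $h$ runs through a sequence tending to $0$, and we often omit it from the notation. A family $(a_h)$ of smooth functions is \emph{slow} if each of its derivatives is locally $O(h^{-\epsilon})$ for every $\epsilon>0$. We write $O_s(h^k)$ for $h^k$ times a slow family.

\section{A universal source}

Set $K=4N+10$. Fix a countable set $\mathcal A\subset C^\infty_c(\Omega;\R)$ containing, for each $x\in\Omega$, functions equal to $1$ near $x$ with support in an arbitrarily small neighbourhood of $x$. We call these \emph{cutoffs at $x$}. A \emph{probe} is a finite list of pairs $(a_k,\phi_k)$ with $a_k\in\mathcal A$ and $\phi_k\in C^\infty(\Omega;\R)$.

\begin{definition}
A source $f\in\X$ is \emph{universal} if for every probe there is a sequence $h\to0$ along which
\begin{equation}\label{split}
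f=F_h+h^Kp_h+e_h,\qquad p_h=\sum_k2a_k\cos(\phi_{k,h}/h).
\end{equation}
Here $F_h\in C_c^\infty(\Omega;\R)$ is slow, the $\phi_{k,h}$ are real and tend to $\phi_k$ in $C^\infty(\Omega)$, and $\|e_h\|_{C^N}\le h^{4K}$.
\end{definition}

\begin{lemma}
There is a dense $G_\delta$ set $\mathcal U\subset\X$ consisting of universal sources.
\end{lemma}

\begin{proof}
Fix a countable dense set of phases in $C^\infty(\Omega;\R)$. Let $P$ be a probe with phases in this set, and form $p_h$ with $\phi_{k,h}=\phi_k$. For an integer $r\ge1$, let $\mathcal O_{P,r}$ be the set of $f\in\X$ for which there are $0<h<1/r$ and $F\in C_c^\infty(\Omega;\R)$ with
\[
\|F\|_{C^r}\le|\log h|,\qquad\|f-F-h^Kp_h\|_{C^N}<h^{4K}.
\]
This set is open. It is dense, since for fixed $F$ the function $F+h^Kp_h$ belongs to it for small $h$ and tends to $F$. By Baire's theorem, $\mathcal U=\bigcap_{P,r}\mathcal O_{P,r}$ is a dense $G_\delta$. Given $f\in\mathcal U$ and any probe, choose probes $P_r$ with the same cutoffs and with phases converging to the given ones. The inclusions $f\in\mathcal O_{P_r,r}$ yield \eqref{split}.
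\end{proof}

The decomposition \eqref{split} involves no metric, so the same one can be used in two spacetimes. We now compute its effect on the wave.

\begin{lemma}\label{expansion}
Let $f$ be admissible and satisfy \eqref{split}. For small $h$ the source $F_h$ is admissible, and $U=u_{F_h}$ is slow and tends uniformly to $u_f$. Let $Q$ be the retarded solution operator of $\Box_g+3U^2$, and set
\begin{equation}\label{w}
w_1=Qp_h,\qquad w_2=-3Q(Uw_1^2),\qquad w_3=-Q(w_1^3+6Uw_1w_2).
\end{equation}
Then, in the supremum norm,
\begin{equation}\label{taylor}
u_f=U+\sum_{k=1}^mh^{kK}w_k+O(h^{mK+10}),\qquad m=1,2,3.
\end{equation}
\end{lemma}

\begin{proof}
Let $E$ consist of the functions in $C((-\infty,T];H^N(M_0))$ supported in the compact set $J^+(\overline\Omega)\cap\{t\le T\}$. It is a Banach algebra of bounded continuous functions. The retarded solution operator $Q_0$ of $\Box_g$ is bounded on $E$, and \eqref{eq} reads $u+Q_0(u^3)=Q_0f$. The linearization $w\mapsto w+3Q_0(u^2w)$ is invertible on $E$, being of Volterra type. By the implicit function theorem, the admissible sources form an open set on which $f\mapsto u_f\in E$ is smooth.

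Since $\|f-F_h\|_{C^N}=O(h^{K-N})$, we get $U\to u_f$ in $E$. Taylor's formula at $F_h$ gives \eqref{taylor}, because $(m+1)(K-N)\ge mK+10$ and $e_h$ contributes $O(h^{4K})$.

Finally, the inequality $\|U^3\|_{H^r}\le C_r\|U\|_{L^\infty}^2\|U\|_{H^r}$, the energy estimate and Gronwall's lemma bound the $H^r(M_0)$ norms of $U$ and $\partial_tU$ by $C_r\|F_h\|_{C^r}$. Higher time derivatives are obtained from the equation. Hence $U$ is slow.
\end{proof}

From now on we replace $M$ by $(-\infty,T)\times M_0$, which is globally hyperbolic and contains $\D$.

\section{Flowout from an oscillating source}

In this section $V$ is any slow family, locally bounded uniformly in $h$, and $Q$ is the retarded solution operator of $\Box_g+V$. All sources are supported in the future of a fixed compact set. The energy estimates for $Q$, of any order and on any compact set, then hold with constants $O(h^{-\epsilon})$ for every $\epsilon>0$. In particular $Q$ preserves slow families.

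\subsection{Wavefront sets}
A family $w$ of smooth functions is \emph{localized} if, for every cutoff $\chi$ in a chart, there is $C$ such that $\widehat{\chi w}(\xi/h)$ is $O(h^{-C})$ for all $\xi$, and is $O(h^r|\xi|^{-r})$ for all $r$ when $|\xi|\ge C$. Its semiclassical wavefront set $\WF(w)\subset T^*M$ is defined as usual: $(x,\xi)\notin\WF(w)$ if $\widehat{\chi w}(\cdot/h)=O(h^\infty)$ near $\xi$ for some $\chi$ with $\chi(x)\neq0$. The following operations produce localized families from localized ones.

\begin{itemize}
\item[(W1)] If $a$ is slow and supported in a fixed closed set, and the real phases $\phi_h$ tend to $\phi$ in $C^\infty$, then $\WF(ae^{i\phi_h/h})$ lies in the graph of $d\phi$ over that set. In particular $\WF(a)\subset\mathbf 0$.
\item[(W2)] $\WF(ww')\subset\WF(w)+\WF(w')$, the sum being taken in each fibre. For a curve $\nu$, the set $\WF(\nu^*w)$ lies in the pullback of $\WF(w)$.
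\item[(W3)] $\WF(QF)\subset\mathbf 0\cup\WF(F)\cup\FLO^+(\WF(F)\cap L^*M)$.
\end{itemize}

The first two are elementary. For $V=0$, (W3) follows from the elliptic and propagation estimates for $h^2\Box_g$ on the fibre-compactified cotangent bundle \cite[Theorems E.33, E.47]{DZ}, since $QF$ vanishes in the past. For general $V$, apply these estimates to $h^2\Box_gw=h^2F-h^2Vw$ outside the set on the right of (W3). As $h^{1/2}V$ is bounded in $C^\infty$, each application improves the bound on $w$ by $h^{1/2}$, and (W3) follows by induction.

Consider an expression built from the functions $a_ke^{\pm i\phi_{k,h}/h}$ by products, multiplication by slow families, and $Q$. The rules above bound its wavefront set. Suppose that $a_k$ is supported in the closed $\epsilon$-ball about $x_k$, and use the graph of $\pm d\phi_k$ over this ball in (W1). By global hyperbolicity the resulting bounds are compact over compact sets. As $\epsilon\to0$, they decrease to the set obtained by the same rules from the single covectors $\pm d\phi_k(x_k)$. We call this the \emph{limit set} of the expression. Consequently:

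\begin{itemize}
\item[(W4)] A compact set that misses the limit set also misses the wavefront set, provided that the supports of the $a_k$ are small enough.
\end{itemize}
This also applies to a set $\FLO^-(\xi)$, since its part over $J^+(\overline\Omega)$ is compact.

To extract a frequency $\zeta\ne0$ at a point $z$, on $M$ or on a curve, we use in a chart
\[
\Pi_\zeta w=[\psi(hD)(\chi w)](z).
\]
Here $\chi,\psi\in C_c^\infty$ equal $1$ near $z$ and $\zeta$, and have sufficiently small supports. We have $|\Pi_\zeta w|\le C\sup|\chi w|$ uniformly in $h$, so $\Pi_\zeta$ can be applied to \eqref{taylor} without loss. If $\zeta\notin\WF(w)$, then $\Pi_\zeta w=O(h^\infty)$. If $w=Ae^{i\Phi_h/h}$ near $z$, with $A$ slow, $\Phi_h\to\Phi$ and $d\Phi(z)=\zeta$, then $\Pi_\zeta w=w(z)+O(h^\infty)$.

\subsection{Amplitudes}
Let $\phi_h\to\phi$ in $C^\infty$ be real, and let $a$ be slow and supported in a fixed compact set.

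\begin{lemma}\label{elliptic}
If $g(d\phi,d\phi)\ne0$ on this set, then
\[
Q(ae^{i\phi_h/h})=-h^2e^{i\phi_h/h}\Big(\frac a{g(d\phi_h,d\phi_h)}+O_s(h)\Big)+O(h^\infty)
\]
in $C^\infty$. The bracket can be taken with support in any given neighbourhood of the set.
\end{lemma}

\begin{proof}
The WKB equations are solved by repeated division by $g(d\phi_h,d\phi_h)$. For each $r$ this gives an approximate solution of the stated form, supported in the same set, with error $O(h^r)$ in $C^r$. The energy estimates complete the proof.
\end{proof}

Let $x\prec z$. We say that $\phi$ is \emph{adapted} to $(x,z)$ if $d\phi(x)\ne0$ and $x$ is a non-degenerate critical point of $\phi|_{C(z)}$. Then $z=\exp_x(r\,d\phi(x))$ along the null segment, for some real $r\ne0$. Every non-zero covector at $x$ tangent to the segment is the differential of an adapted phase. We write $\overline V(x,z)$ for the mean of $V$ over the affinely parametrized segment.

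\begin{lemma}\label{emission}
Let $\phi$ be adapted to $(x,z)$. There are neighbourhoods $X$ of $x$ and $Z$ of $z$, depending only on $g$ and $\phi$, such that the following holds for small $h$. For $z'\in Z$, the restriction of $\phi_h$ to $C(z')\cap X$ has a unique critical point $x_h(z')$. Denote the critical value by $\Phi_h(z')$, and write $z'=\exp_{x_h}(r_h\,d\phi_h)$. If $a$ is supported in a compact subset of $X$, then on $Z$
\begin{equation}\label{lead}
Q(ae^{i\phi_h/h})=h^{3/2}e^{i\Phi_h/h}A,\qquad A=\kappa_h\,a\circ x_h+O_s(h).
\end{equation}
The functions $x_h,r_h,\Phi_h,\kappa_h$ are independent of $a$ and $V$, and converge in $C^\infty$ to limits determined by $g$ and $\phi$. The limit $\kappa$ is nowhere zero, and $d\Phi(z)\in\FLO^+(d\phi(x))$. If $V$ is replaced by $\tilde V$, the amplitude changes by
\begin{equation}\label{sub}
(\tilde A-A)(z')=\frac{ih}2\,\kappa_h\,a(x_h)\,r_h\,\overline{(\tilde V-V)}(x_h,z')+O_s(h^2).
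\end{equation}
\end{lemma}

\begin{proof}
By (G2), for $(x',z')$ near $(x,z)$ the set $J^+(x')\cap J^-(z')$ lies in an arbitrarily thin neighbourhood of the segment. Such a neighbourhood is contained in the diffeomorphic image of a star-shaped set under $\exp_{x'}$. Hadamard's construction \cite[Chapter 2]{BGP} therefore applies. It expands the kernel of $Q$ near $(z,x)$ in the homogeneous distributions $\chi_+^{k-(n-1)/2}(-\Gamma)$, $k\ge0$, with smooth coefficients. Writing these as Fourier integrals, we see that the kernel is
\[
\int_\R e^{i\theta\Gamma(z',x')}\sum_{k\le k_0}b_k(z',x',\theta)\,d\theta+R(z',x').
\]
Here $b_k$ is homogeneous of degree $(n-3)/2-k$ for $|\theta|\ge1$, and $R\in C^l$ with $l$ arbitrarily large if $k_0$ is large. The first two transport equations show, for $|\theta|\ge1$, that $b_0$ is nowhere zero and that
\[
b_0\quad\text{and}\quad b_1-\frac i{2\theta}\overline V(x',z')\,b_0
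\]
are independent of $V$. The $b_k$ are obtained from $V$ by finitely many differentiations, products and integrations along geodesics, so they are slow. The energy estimates give $\|R\|_{C^l}=O(h^{-\epsilon})$.

Apply this kernel to $ae^{i\phi_h/h}$ and replace $\theta$ by $\theta/h$. Since $d\phi\neq0$ and $d_{x'}\Gamma\ne0$, integration by parts in $x'$ disposes of $R$, and of small and large $|\theta|$, to any desired order. The remaining integral has the phase $\phi_h(x')+\theta\Gamma(z',x')$. Since $d_{x'}\Gamma=-\exp_{x'}^{-1}z'$, its critical point is $x'=x_h(z')$, $\theta=1/r_h$. The variable $\theta$ is a Lagrange multiplier for the constraint $x'\in C(z')$, so this critical point is non-degenerate. Stationary phase in the $n+2$ variables $(x',\theta)$ gives \eqref{lead}, the power of $h$ being $-1-\frac{n-3}2+\frac{n+2}2=\frac32$. At relative order $h$ the potential enters only through $b_1$, which gives \eqref{sub}.
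\end{proof}

\section{On the interaction of waves near the observer}

In Sections 5--8 we assume the hypotheses of Theorem \ref{main} and write $u^{(j)}=u_f^{(j)}$. Geometric objects in $M_j$ carry the index $j$. In this section the two metrics may differ on $\Omega$, and $\xi$, $\xi_k$, $\eta$ denote covectors.

\begin{lemma}\label{relay}
Let $W\subset\Omega$ be small for both metrics. Let $\nu$ be an open arc in $W$, timelike for both metrics, on which $u^{(1)}=u^{(2)}$. If $x\in W$ and $x\prec_1z\in\nu$, then $g_1=g_2$ and $u^{(1)}=u^{(2)}$ at $x$.
\end{lemma}

\begin{proof}
Choose $\phi$ adapted to $(x,z)$ in $M_1$, and put $\xi=d\phi(x)$. Let $\omega$ be the pullback to $\nu$ of the covector $d\Phi(z)$ from Lemma \ref{emission}. It is non-zero because $\nu$ is timelike. Below, $a$ is a cutoff at $x$ with sufficiently small support.

\textbf{Step 1.} Use the probe $(a,\phi)$. By \eqref{taylor} and \eqref{lead}, for $j=1$,
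\begin{equation}\label{one}
\Pi_\omega\nu^*u^{(j)}=h^{K+3/2}e^{i\Phi_h(z)/h}\big(\kappa^{(j)}(z)+o(1)\big).
\end{equation}
If no future null geodesic of $M_2$ joined $x$ to $z$, then (W2)--(W4) would give $\Pi_\omega\nu^*u^{(2)}=O(h^{K+10})$. This contradicts \eqref{one}, so $x\prec_2z$.

The same argument applies to all such pairs, and with the metrics exchanged. Hence $C_1(z')\cap W=C_2(z')\cap W$ for every $z'\in\nu$. It follows that $\phi$ is also adapted in $M_2$. Moreover, for any $\phi_h\to\phi$, the critical values $\Phi_h$ in the two spacetimes agree on $\nu$. Thus \eqref{one} holds for $j=2$ too, and $\kappa^{(1)}(z)=\kappa^{(2)}(z)=:\kappa\ne0$.

\textbf{Step 2.} Let $m\in\{2,3\}$ and write $\xi=\xi_1+\dots+\xi_m$. Consider the covectors $\sum\epsilon_k\xi_k$ with $\epsilon\in\mathbb Z^m$ and $\sum|\epsilon_k|\le m$, other than those with $\epsilon=0$ or $\epsilon=\pm(1,\dots,1)$. We require that each has non-zero square for both metrics. Each is a surjective affine function of $(\xi_1,\dots,\xi_{m-1})$, so the requirement holds for a dense set of decompositions. Choose $\phi_k$ with $d\phi_k(x)=\xi_k$ and $\sum\phi_k=\phi$, and use the probe $(a,\phi_k)_{k=1}^m$.

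Compute \eqref{w} successively by Lemma \ref{elliptic}. Up to $O(h^\infty)$, the sources for $w_1,\dots,w_m$ are sums of terms with slow amplitudes and phases $\sum\epsilon_k\phi_{k,h}$. Terms with $\epsilon=0$ produce slow waves. The others produce waves that are $O(h^\infty)$ near $z$, except for those with $\epsilon=\pm(1,\dots,1)$, which first occur in $w_m$. For $m=2$ their amplitudes have order $h^4$. For $m=3$ they have order $h^6$ in $w_1^3$ and are $O_s(h^8)$ in $Uw_1w_2$. Lemmas \ref{expansion} and \ref{emission} now give
\[
\Pi_\omega\nu^*u^{(j)}=6\kappa\,h^{mK+2m+3/2}e^{i\Phi_h(z)/h}\big(\beta_m^{(j)}+o(1)\big),
\]
where
\[
\beta_2^{(j)}=-\frac{u^{(j)}(x)}{g_j(\xi_1,\xi_1)\,g_j(\xi_2,\xi_2)},\qquad
\beta_3^{(j)}=\prod_{k=1}^3\frac1{g_j(\xi_k,\xi_k)}.
\]
Hence $\beta^{(1)}_m=\beta^{(2)}_m$. By continuity, $\prod_kg_1(\xi_k,\xi_k)=\prod_kg_2(\xi_k,\xi_k)$ whenever $\xi_1+\xi_2+\xi_3=\xi$. Take $\xi_1=\xi_2=\lambda\eta$ and let $\lambda\to\infty$. We get $g_1(\eta,\eta)^3=g_2(\eta,\eta)^3$ for all $\eta$, so $g_1=g_2$ at $x$. The case $m=2$ then gives $u^{(1)}(x)=u^{(2)}(x)$.
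\end{proof}

\begin{proposition}\label{tube}
The interior $\mathcal V$ of the set $\{x\in\Omega:g_1=g_2\text{ and }u^{(1)}=u^{(2)}\text{ at }x\}$ contains $\mu([s^-,s^+))$.
\end{proposition}

\begin{proof}
Suppose that $s<s^+$ and $u^{(1)}=u^{(2)}$ on $\mu((s,s^+))$. Let $W\subset\Omega$ be a neighbourhood of $\mu(s)$ that is small for both metrics. By (G5), there are $s'>s$ close to $s$ and $x\in W$ with $\mu(s)\prec_1x\prec_1\mu(s')$. Using the arrival time on $\mu$, we can apply Lemma \ref{relay} to every point near $x$. Hence $x\in\mathcal V$. Take a short timelike arc in $\mathcal V\cap W$ through $x$. With this arc, the lemma applies to every point near $\mu(s)$, so $\mu(s)\in\mathcal V$.

By \eqref{data} and continuity, there is a least $s$ with the assumed property. By what we have just shown, it is $s^-$.
\end{proof}

Let $\T$ be the union of all timelike curves in $\mathcal V$ joining two points of $\mu((s^-,s^+))$. This is a connected open neighbourhood of $\mu((s^-,s^+))$, contained in both $\D_1$ and $\D_2$. On $\T$ the two metrics, time orientations and waves agree. We denote by $I_\T^\pm$ the chronological future and past within $\T$.

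\section{A three-to-one scattering relation}

In this section we work in one spacetime. Let $\xi_0,\dots,\xi_3$ be null covectors at points $x_0,\dots,x_3\in\T$, tangent to four distinct geodesics. We use a probe $(a_k,\phi_k)_{k=1}^3$, where $d\phi_k(x_k)=\xi_k$ and $a_k$ is a cutoff at $x_k$. Set
\[
v_{\pm k}=Q(a_ke^{\pm i\phi_{k,h}/h}),\qquad S_{\pm k}=\mathbf 0\cup\FLO^+(\pm\xi_k).
\]
With indices in $\{\pm1,\pm2,\pm3\}$, we have $w_1=\sum v_k$ and
\begin{equation}\label{w3}
w_3=-Q\sum_{k,l,m}\big(v_kv_lv_m-18\,Uv_kQ(Uv_lv_m)\big).
\end{equation}

\subsection{Necessary condition}

\begin{lemma}\label{necessary}
If the supports of the $a_k$ are small enough, then $\xi_0\notin\WF(w_1)\cup\WF(w_2)$. If also $\gamma_{\xi_0}^-\cap\bigcap_{k=1}^3\gamma^+_{\xi_k}=\emptyset$, then $\Pi_{\xi_0}u_f=O(h^{3K+10})$.
\end{lemma}

\begin{proof}
The limit set of $v_k$ is $S_k$. A sum of two non-parallel null covectors is not null. Hence the null elements of $S_l+S_m$ are tangent to one of the three incoming geodesics, and they form a set invariant under $\FLO^+$. The limit set of $Q(Uv_lv_m)$ is therefore $S_l+S_m$, and (W4) gives the first claim.

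Each summand in \eqref{w3} has the limit set $S_k+S_l+S_m$. A null element of this set is either tangent to an incoming geodesic or lies over $\bigcap_{k=1}^3\gamma_{\xi_k}^+$. Under the second hypothesis the set thus misses $\FLO^-(\xi_0)$. By (W3) and (W4), $\xi_0\notin\WF(w_3)$, and we conclude by \eqref{taylor}.
\end{proof}

\subsection{Sufficient condition}
We say that the $\xi_k$ \emph{interact at $y$} if the four geodesics pass through $y$, if $x_k\prec y\prec x_0$ for $k=1,2,3$, and if the parallel transports $\eta_k$ of $\xi_k$ to $y$ satisfy
\[
\eta_0=\eta_1+\eta_2+\eta_3.
\]
The $\eta_k$ are pairwise non-parallel. Any three of them are linearly independent, since a plane contains at most two null lines. For $\phi_k$ adapted to $(x_k,y)$, Lemma \ref{emission} gives $v_k=h^{3/2}e^{i\Phi_{k,h}/h}A_k$ near $y$. Put $\phi_{0,h}=\Phi_{1,h}+\Phi_{2,h}+\Phi_{3,h}$, with limit $\phi_0$. Then $d\phi_0(y)=\eta_0$.

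\begin{lemma}\label{phases}
If the $\xi_k$ interact at $y$, the adapted phases $\phi_1,\phi_2,\phi_3$ can be chosen so that $\phi_0$ is adapted to $(y,x_0)$.
\end{lemma}

\begin{proof}
Fix adapted $\phi_2$ and $\phi_3$. In a chart, the Hessian $H$ of $\phi_1$ at $x_1$ is at our disposal. The phase $\phi_1$ is adapted when $H$ is outside the zero set of a non-zero polynomial. Consider
\[
\Theta(x',\theta,y')=\phi_1(x')+\theta\Gamma(y',x')+\Phi_2(y')+\Phi_3(y'),\qquad y'\in C(x_0).
\]
It has a critical point $(x_1,\theta_1,y)$ with $\theta_1\ne0$. With the variables grouped as $x'$ and $(\theta,y')$, its Hessian there is
\[
\begin{pmatrix}H+H_0&B\\B^T&H_1\end{pmatrix},\qquad
B(\dot\theta,\dot y)=-\dot\theta\exp_{x_1}^{-1}y-\theta_1\,d(\exp_{x_1}^{-1})\dot y,
\]
where $H_0$, $H_1$ and the square matrix $B$ are independent of $H$. If $B(\dot\theta,\dot y)=0$, then $\dot y$ is a multiple of $\eta_1$. But $\dot y\perp\eta_0$ and $g(\eta_0,\eta_1)\ne0$, so $\dot y=0$ and $\dot\theta=0$. Thus $B$ is invertible, and so is the whole matrix when $H=-H_0$. Its determinant is therefore a non-zero polynomial in $H$.

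Choose $H$ outside both zero sets. The Hessian of $\phi_0|_{C(x_0)}$ at $y$ is the Schur complement of the $(x',\theta)$ block, so it is invertible.
\end{proof}

\begin{lemma}\label{sufficient}
Suppose that the $\xi_k$ interact at $y$, and choose the phases by Lemma \ref{phases}. Let $\chi$ equal $1$ near $y$ and have sufficiently small support. If the supports of the $a_k$ are small enough, then
\begin{equation}\label{triple}
\Pi_{\xi_0}u_f=-6h^{3K+9/2}\,Q\big[e^{i\phi_{0,h}/h}\big(\chi A_1A_2A_3+O_s(h^2)\big)\big](x_0)+O(h^{3K+10}),
\end{equation}
where the amplitude is supported near $y$. In particular, $h^{-3K-6}|\Pi_{\xi_0}u_f|$ has a non-zero limit.
\end{lemma}

\begin{proof}
By Lemma \ref{necessary} and \eqref{taylor}, only $w_3$ contributes. By (W3) and (W4), we may discard any part of the sum in \eqref{w3} whose limit set misses $\FLO^-(\xi_0)$.

By (G4), $\gamma_{\xi_0}^-\cap\gamma_{\xi_1}^+=\{y\}$. Hence $S_k+S_l+S_m$ can meet $\FLO^-(\xi_0)$ only at $\eta_0$. By linear independence this requires $\{k,l,m\}=\{1,2,3\}$. For these indices we may discard $(1-\chi)v_kv_lv_m$. We may also discard $Uv_kQ((1-\chi)Uv_lv_m)$, since over $y$ the limit set of its last factor lies in $\{0,\eta_l,\eta_m\}$.

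There remain $6\chi v_1v_2v_3$ and the terms $Uv_kQ(\chi Uv_lv_m)$. As $\eta_l+\eta_m$ is not null, Lemma \ref{elliptic} shows that the latter equal $e^{i\phi_{0,h}/h}O_s(h^{9/2+2})+O(h^\infty)$. Lemma \ref{emission}, applied from $y$ to $x_0$, gives \eqref{triple}. The limit is six times the modulus of the product of the four factors $\kappa$.
\end{proof}

\section{The conformal structure}\label{sec:geom}

For $y\in\D$, set $P^\pm(y)=I^\pm(y)\cap\T$. Among the future pointing null vectors $\xi$ over $\T$, define
\begin{align*}
\In(y)&=\{\xi:y=\gamma_\xi(r)\text{ for some }0\le r<\rho(\xi)\},\\
\Out(y)&=\{\xi:y\in\gamma_\xi^-\text{ and }y\prec\pi\xi\}.
\end{align*}
By (G3), any small change of the direction at $y$ can be realized by a small perturbation within either set. A null geodesic of $M_2$ meets $\T$ in countably many arcs, each lying on one geodesic of $M_1$. So an element of $\In_1(y)$ or $\Out_1(y)$ is not tangent to a given geodesic of $M_2$, provided that we avoid countably many directions at $y$. We use these remarks without further comment.

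\begin{lemma}\label{sets}
Let $y\in\D$.
\begin{enumerate}
\item $P^+(y)=I^+_\T(\pi\Out(y))$ and $P^-(y)=I_\T^-(\pi\In(y))$. These sets are non-empty.
\item A future pointing null vector $\xi$ over $\T$ is in $\Out(y)$ if and only if $\gamma_\xi(r)\in\partial P^+(y)$ for all small $|r|$.
\item Each of the sets $P^+(y)$ and $P^-(y)$ determines $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The set $P^+(y)$ contains $\mu(s)$ for $s$ near $s^+$, and it clearly contains $I^+_\T(\pi\Out(y))$. Let $x\in P^+(y)$. There is a timelike curve in $\T$ to $x$ from a point $\mu(s)\ll y$. Its first point $x'$ in $J^+(y)$ is not in $I^+(y)$, so $x\in I_\T^+(x')$. Either $x'=y$, or (G1) applies to $y$ and $x'$. In both cases $x'$ is a limit of points of $\pi\Out(y)$, which proves the claim. The proof for $P^-$ is the same.

(2) In $\T$ we have $\partial P^+(y)=J^+(y)\setminus I^+(y)$, so the condition is necessary. Conversely, apply (G1) to a causal curve from $y$ to $\gamma_\xi(-\epsilon)$ followed by $\gamma_\xi([-\epsilon,\epsilon])$.

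(3) If $P^+(y)=P^+(y')$, then $\Out(y)=\Out(y')$ by (2). Hence $y$ and $y'$ lie on two distinct geodesics from this set. If, say, $y<y'$, this contradicts (G2). For $P^-$, reverse time.
\end{proof}

The next proposition contains all the information from the waves that is needed in this section. Like Lemma \ref{match} below, it also holds with $M_1$ and $M_2$ exchanged.

\begin{proposition}\label{transfer}
Let $y\in\D_1$, $\xi_0\in\Out_1(y)$ and $\xi_1,\xi_2\in\In_1(y)$. Then $\gamma_{\xi_0}^-\cap\gamma_{\xi_1}^+\cap\gamma_{\xi_2}^+\ne\emptyset$ in $M_2$.
\end{proposition}

\begin{proof}
By global hyperbolicity, the conclusion is preserved under limits. We may thus assume that the base points differ from $y$ and that the three geodesics are distinct in both spacetimes. Their directions at $y$ span a three-dimensional Lorentzian space, whose null lines form a circle. Choose $\xi_3\in\In_1(y)$ close to $\xi_1$, with direction at $y$ on this circle, so that all four geodesics are distinct in both spacetimes.

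Any three of the four directions at $y$ are independent. So, after multiplication by non-zero real numbers, the $\xi_k$ interact at $y$ in $M_1$. Since $u^{(1)}=u^{(2)}$ near $\pi\xi_0$, the claim follows from Lemma \ref{sufficient} in $M_1$ and Lemma \ref{necessary} in $M_2$, applied to the same probe.
\end{proof}

We say that $y\in\D_1$ and $\tilde y\in\D_2$ \emph{match} if $P_1^\pm(y)=P^\pm_2(\tilde y)$ for both signs. For a future pointing null vector $\xi$ over $\T$, let $Z_j(\xi)$ be the part of $\T$ in the causal future of the cut point of $\gamma_\xi$ in $M_j$. It is empty if there is no cut point, and it is closed in $\T$.

\begin{lemma}\label{match}
Let $y\in\D_1$, $\xi\in\In_1(y)$ and $\xi_0\in\Out_1(y)$. If $\pi\xi_0\notin Z_2(\xi)$, then $y$ matches a point of $\gamma_\xi^+$ in $M_2$.
\end{lemma}

\begin{proof}
In $M_2$, the geodesic $\gamma_\xi$ is outside $J^-(\pi\xi_0)$ at some parameter in $[0,\rho_2(\xi))$. By (G3), the same holds for nearby vectors. Choose such a vector $\xi'\in\In_1(y)$, with $\gamma_{\xi'}\ne\gamma_\xi$ in both spacetimes. Proposition \ref{transfer} gives $\tilde y\in\gamma_{\xi_0}^-\cap\gamma_\xi^+\cap\gamma^+_{\xi'}$ in $M_2$. Then $\tilde y\in\D_2$ and $\xi,\xi'\in\In_2(\tilde y)$.

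Let $\zeta\in\Out_1(y)$. In $M_2$ there is a point of $\gamma_\zeta^-\cap\gamma_\xi^+\cap\gamma_{\xi'}^+$, and by (G4) it lies in $J^+(\tilde y)$. Hence $\tilde y\le\pi\zeta$, and Lemma \ref{sets}(1) gives $P_1^+(y)\subset P_2^+(\tilde y)$. The reverse inclusion follows by symmetry. By Lemma \ref{sets}(2), $\Out_1(y)=\Out_2(\tilde y)$.

Now choose $\zeta$ in this set with $\gamma_\zeta\ne\gamma_\xi$ in both spacetimes. By (G4), $\gamma_\zeta^-\cap\gamma_\xi^+$ is $\{y\}$ in $M_1$ and $\{\tilde y\}$ in $M_2$. For any $\xi''\in\In_1(y)$, Proposition \ref{transfer} applied to $\zeta,\xi,\xi''$ gives $\pi\xi''\le\tilde y$. Hence $P_1^-(y)\subset P_2^-(\tilde y)$, and equality follows by symmetry.
\end{proof}

\begin{lemma}\label{cut}
We have $Z_1(\xi)=Z_2(\xi)$ for every $\xi$.
\end{lemma}

\begin{proof}
Suppose that $x\in Z_1(\xi)\setminus Z_2(\xi)$. Moving $x$ slightly to the future, we may assume that it lies in the chronological future of the cut point in $M_1$. Let $\xi'=\dot\gamma_\xi(\epsilon)$ with $\epsilon>0$ small. By (G1), there is a point $y$ on $\gamma_\xi$ in $M_1$, slightly beyond the cut point, with $\xi'\in\In_1(y)$ and $\pi\xi\ll y\ll x$.

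By Lemma \ref{sets}(1), $x\in I_\T^+(\pi\xi_0)$ for some $\xi_0\in\Out_1(y)$. Then $\pi\xi_0\notin Z_2(\xi)$, and $Z_2(\xi')\subset Z_2(\xi)$. By Lemma \ref{match}, $y$ matches a point $\tilde y\in\gamma_\xi^+$ in $M_2$. Thus $\pi\xi\ll\tilde y\ll x$ in $M_2$. The first relation says that $\tilde y$ is beyond the cut point, and the second then gives $x\in Z_2(\xi)$. This is a contradiction. The other inclusion follows by symmetry.
\end{proof}

\begin{proposition}\label{conformal}
There is a conformal diffeomorphism $\Psi:\D_1\to\D_2$ equal to the identity on $\T$.
\end{proposition}

\begin{proof}
Given $y\in\D_1$, choose $\xi\in\In_1(y)$ and $\xi_0\in\Out_1(y)$ on distinct geodesics. By (G4) and Lemma \ref{cut}, $\pi\xi_0\notin Z_1(\xi)=Z_2(\xi)$. So $y$ matches a point $\Psi(y)$. By symmetry and Lemma \ref{sets}(3), this defines a bijection $\D_1\to\D_2$. If $y\in\T$, then $y$ is in the closure of both $P_2^+(\Psi(y))$ and $P_2^-(\Psi(y))$, so $\Psi(y)=y$ by causality.

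Let $y_k\to y$, and choose $x^\pm\in P_1^\pm(y)$. For large $k$, the points $\Psi(y_k)$ lie in the compact set $J^+(x^-)\cap J^-(x^+)\subset\D_2$. Let $\tilde y$ be a limit point. Since $\ll$ is open and $\le$ is closed, $P_1^+(y)\subset J^+(\tilde y)$ and $P_2^+(\tilde y)\subset J^+(y)$. Taking interiors gives $P_1^+(y)=P_2^+(\tilde y)$, so $\tilde y=\Psi(y)$. Thus $\Psi$ is continuous, and so is its inverse.

Let $\xi_0\in\Out_1(y)=\Out_2(\Psi(y))$, and take a timelike arc in $\T$ through $\pi\xi_0$. Its arrival times $\tau_1$ and $\tau_2$ are smooth near $y$ and $\Psi(y)$. They give the parameter at which the arc enters $P^+$, so $\tau_1=\tau_2\circ\Psi$. As $\xi_0$ varies, the lines spanned by $d\tau_2(\Psi(y))$ fill an open set of null directions. Hence $1+n$ of the functions $\tau_2$ form a chart, and $\Psi$ is smooth. The same holds for $\Psi^{-1}$. Finally, $\Psi^*$ maps an open part of the null cone into the null cone. Since $n\ge2$, this implies that $\Psi$ is conformal.
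\end{proof}

\section{The conformal factor}

Identify $\D_1$ and $\D_2$ by $\Psi$, and call the result $\D$. Write $g=g_1$ and $g_2=c^{4/(n-1)}g$, so that $c=1$ on $\T$. We have
\begin{equation}\label{conf}
c^{\frac{n+3}{n-1}}\,\Box_{g_2}w=(\Box_g+q)(cw),\qquad q=-c^{-1}\Box_gc.
\end{equation}
Put $u=u^{(1)}$, $\tilde u=cu^{(2)}$ and $\alpha=c^{(6-2n)/(n-1)}$. Given a probe supported in $\T$, set
\[
V=3(U^{(1)})^2,\qquad\tilde V=q+3\alpha\,(cU^{(2)})^2.
\]
Let $\tilde Q$ be the retarded solution operator of $\Box_g+\tilde V$ on $\D$. The diamond is causally convex in both spacetimes, so \eqref{conf} gives $cQ^{(2)}F=\tilde Q(\alpha c^3F)$ for $F\in C_c^\infty(\D)$.

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Step 1.} Let $y\in\D$, and let $\xi_0\in\Out(y)$ have base point $x_0$ and parallel transport $\eta_0$ at $y$. Choose a null vector $\eta$ at $y$, not parallel to $\eta_0$, that is tangent to the segment from a point $x\in\T$ with $x\prec y$. Normalize it by $2g(\eta,\eta_0)=-1$, and take a unit vector $e$ orthogonal to $\eta$ and $\eta_0$. The vectors
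\begin{equation}\label{etas}
\eta_1=-\frac\eta{\sigma^2},\qquad\eta_2=\frac{\eta+\sigma e+\sigma^2\eta_0}{2\sigma^2},\qquad\eta_3=\frac{\eta-\sigma e+\sigma^2\eta_0}{2\sigma^2}
\end{equation}
are null and have sum $\eta_0$. For small $\sigma>0$, transport them to points $x_1,x_2,x_3$ near $x$. We obtain covectors $\xi_0,\dots,\xi_3$ that interact at $y$.

The cones $C(z)$, and the null bicharacteristics as subsets of $T^*\D$, are conformally invariant. So Lemma \ref{sufficient} applies in both spacetimes with the same phases and cutoffs. Near $y$ write
\[
cv_k^{(2)}=\tilde Q(a_ke^{i\phi_{k,h}/h})=h^{3/2}e^{i\Phi_{k,h}/h}\tilde A_k.
\]
Since the two waves agree near $x_0$, formula \eqref{triple} gives, at $x_0$,
\begin{equation}\label{compare}
Q^{(1)}\big[e^{i\phi_{0,h}/h}\chi A_1A_2A_3\big]-\tilde Q\big[e^{i\phi_{0,h}/h}\chi\alpha\tilde A_1\tilde A_2\tilde A_3\big]=o(h^{5/2}).
\end{equation}
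Both terms are computed with the metric $g$, and the leading coefficient in \eqref{lead} is independent of the potential. The terms of order $h^{3/2}$ therefore give $\alpha(y)=1$. Thus $\alpha=1$ on $\D$. If $n\ne3$, this means $c=1$.

\textbf{Step 2.} The difference $\tilde V-V$ converges locally uniformly to the continuous function
\[
W=q+3\tilde u^2-3u^2.
\]
Apply \eqref{sub} to each of the four segments. The terms of order $h^{5/2}$ in \eqref{compare} give
\[
r_0\overline W(y,x_0)+\sum_{k=1}^3r_k\overline W(x_k,y)=0,
\]
where $x_0=\exp_y(r_0\eta_0)$ and $x_k=\exp_y(-r_k\eta_k)$. By \eqref{etas}, $r_k=O(\sigma^2)$ for $k=1,2,3$. Letting $\sigma\to0$, we find that the integral of $W$ over the segment from $y$ to $x_0$ vanishes. The same holds when $y$ is moved along the segment towards $x_0$. Differentiating, we get $W(y)=0$. Hence $W=0$ on $\D$.

\textbf{Step 3.} It remains to separate the smooth function $q$ from the waves. Let $y\in\D$, choose $x\in\T$ with $x\prec y$, and use a probe $(a,\phi)$ with $\phi$ adapted to $(x,y)$ and $a$ a cutoff at $x$. By \eqref{taylor}, near $y$,
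\[
0=W=O_s(1)+6h^K\big(c^2U^{(2)}w_1^{(2)}-U^{(1)}w_1^{(1)}\big)+O(h^{K+10}).
\]
By \eqref{lead}, $cw_1^{(2)}$ and $w_1^{(1)}$ have the same leading term. Applying $\Pi_{d\Phi(y)}$, we obtain
\[
0=6h^{K+3/2}e^{i\Phi_h(y)/h}\big(\kappa(y)(\tilde u(y)-u(y))+o(1)\big).
\]
Thus $\tilde u=u$ on $\D$. Then $q=W=0$, that is, $\Box_gc=0$.
\end{proof}

\section{Observation at a single event}

\begin{proof}[Proof of Theorem \ref{event}]
Let $\mathcal B\subset\X$ be an open ball about $0$ of sources that are admissible for both spacetimes and satisfy the hypothesis. Let $\mathcal Z$ be the set of $z\in\Omega$ with $u_f^{(1)}(z)=u_f^{(2)}(z)$ for all $f\in\mathcal B$. We claim that if $x\in\Omega$ and $x\prec_1z\in\mathcal Z$, then $x\in\mathcal Z$.

Let $f\in\mathcal B\cap C_c^\infty(\Omega)$, and let $Q_j$ be the retarded solution operator of $\Box_{g_j}+3(u_f^{(j)})^2$. Differentiating with respect to the source shows that the distribution $G_f:p\mapsto(Q_jp)(z)$ on $\Omega$ is independent of $j$. By Lemma \ref{emission}, $x\in\supp G_f$. Further differentiation shows that
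\[
Q_j\big(u_f^{(j)}\,Q_jp\,Q_jp'\big)(z)\quad\text{and, for $f=0$,}\quad Q_j\big(Q_jp\,Q_jp'\,Q_jp''\big)(z)
\]
are independent of $j$. By multilinearity, this also holds for complex $p,p',p''$.

Take $\phi$ such that $q_j=g_j(d\phi,d\phi)\ne0$ near $x$ for $j=1,2$. Use sources with arbitrary smooth amplitudes supported near $x$. Give them the phases $\phi/h,-\phi/h$ in the first expression and $\phi/h,\phi/h,-2\phi/h$ in the second. By Lemma \ref{elliptic}, the products converge in $C^\infty$ after division by $h^4$ and $h^6$, respectively. In the limit we find, near $x$,
\[
\big(u_f^{(1)}q_1^{-2}-u_f^{(2)}q_2^{-2}\big)G_f=0,\qquad\big(q_1^{-3}-q_2^{-3}\big)G_0=0.
\]
Both brackets must vanish at $x$. Hence $u_f^{(1)}(x)=u_f^{(2)}(x)$, and the claim follows by density.

By (G5), for every $s<s^+$ close to $s^+$ there is $x\in\Omega$ with $\mu(s)\prec_1x\prec_1\mu(s^+)$. Thus $\mu(s)\in\mathcal Z$, and Theorem \ref{main} applies to any $f\in\mathcal U\cap\mathcal B$.
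\end{proof}

\section{Counterexamples}

\begin{proof}[Proof of Proposition \ref{sharp}]
(1) Let $g$ be the standard flat metric on $\R\times(\R/2\mathbb Z)\times\R^2$, and let $\mu(s)=(1+\frac32s,s,0,0)$ for $0\le s\le1$. The function $\ell=t-1-x^1$ is defined modulo $2$ and takes values in $[0,\frac12]$ on $\mu$. Let $c=c(\ell)$ be smooth, positive, $2$-periodic, non-constant, and equal to $1$ on $[-\frac14,\frac34]$. Then $\Box_gc=0$, and $c=1$ on a thin neighbourhood $\Omega$ of $\mu$. By \eqref{conf}, the metrics $g$ and $c^2g$ give the same waves on $\Omega$.

The timelike curve $(1+\frac32s,-s,0,0)$ has the same endpoints as $\mu$, and $\ell=\frac52s$ on it. So $\ell$ takes every value on $\D$. The Ricci tensor of $c^2g$ is $2c\,(1/c)''\,d\ell^2$, which does not vanish identically there.

(2) The solution $u=u_f$ is smooth. Choose $z\in\D\setminus\overline\Omega$ such that either $\nabla u(z)\ne0$, or $\nabla u=0$ near $z$. Put $X=\nabla u$ in the first case, and let $X$ be any non-vanishing field near $z$ in the second. Define $\T$ with $\Omega$ in place of $\mathcal V$. Lemma \ref{sets} remains valid, as its proof is purely geometric. Choose $x_0\in\T$ with $z\prec x_0$, along a geodesic $\gamma$ with $g(X,\dot\gamma)\ne0$ at $z$. Extend $\dot\gamma$ to a null field $Y$ near $z$.

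The fields $X$ and $Y$ span a Lorentzian plane. Take a unit field $E$ orthogonal to both, and a field $Z\perp X$ with $g(Z,Y)\ne0$. The endomorphism
\[
B=-g(Z,\cdot)Z+g(Z,Z)\,g(E,\cdot)E
\]
is symmetric and trace free, with $BX=0$ and $g(BY,Y)<0$. Pick $y\in\D$ on $\gamma$ slightly before $z$, so that $y\prec x_0$. Let $\chi\ge0$ be a small bump function at $z$, with support disjoint from $\overline\Omega\cup J^-(y)$, and set
\[
\tilde g=g(e^{\chi B}\cdot,\cdot).
\]
A small compactly supported perturbation keeps the slices spacelike and Cauchy, so $\tilde g$ is globally hyperbolic. The volume form and the gradient of $u$ are unchanged. Hence $\Box_{\tilde g}u=\Box_gu$, and the solution is the same.

The segment of $\gamma$ from $y$ to $x_0$ is causal for $\tilde g$ and timelike at $z$. Thus $y\ll x_0$ for $\tilde g$, but not for $g$. On the other hand, $I^-(y)$ is the same for both metrics. In particular $y$ lies in both diamonds.

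Suppose that a conformal diffeomorphism $\Psi$ of the diamonds is the identity near $\mu((s^-,s^+))$. In dimension at least three, a conformal map of a connected manifold is determined by its germ at one point. So $\Psi$ is the identity on $\T$, and it preserves the sets $P^\pm$. Lemma \ref{sets}(3) for $P^-$ gives $\Psi(y)=y$. This is impossible, since $x_0$ belongs to $P^+(y)$ for only one of the metrics.
\end{proof}

The same construction applies to spherically symmetric sources. Let $g$ be the Minkowski metric with $n\ge3$, and let $\mu$ be a segment of the time axis. Choose $\gamma$ non-radial, and choose $Z$ and $E$ orthonormal and tangent to the spheres about the axis, with $g(Z,Y)\ne0=g(E,Y)$. Then $\Box_{\tilde g}=\Box_g$ on all spherically symmetric functions. Hence such sources, which include all radial mollifications of sources $a(t)\delta(x')$ on the curve, do not distinguish $g$ from $\tilde g$.

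\end{document}
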